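# Kármán vortex streets with arbitrary cores for the Euler and generalized SQG equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every two-row Kármán street of point vortices can be desingularized with arbitrarily prescribed bounded vorticity distributions in the two rows. This holds for the Euler equation and for the generalized SQG equation with any $s\in(0,1)$. The only size condition is that each prescribed core has radius at most $1/40$ of the smallest distance between vortices. This threshold is independent of $s$, of the two distributions, and of the ratio of their sizes. We obtain $C^\infty$ streets throughout this range, an optimal-order bound on the deformation of the cores, and the speed up to a fourth-order error. For arbitrary smooth profiles and small cores we also prove smoothness and local uniqueness, and we treat any number of rows.

## 1. Introduction

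### 1.1 Setting

For $0<s\le1$ consider
$$\partial_t\theta+\nabla^\perp\psi\cdot\nabla\theta=0,\qquad \psi=(-\Delta)^{-s}\theta\quad\text{in }\mathbb R^2,$$
where $(x_1,x_2)^\perp=(x_2,-x_1)$. The case $s=1$ is the Euler equation and $s=\frac12$ is SQG. Put
$$\beta=4-2s\in[2,4),\qquad G(x)=\frac{|x|^{2-\beta}}{\beta-2}\ \ (s<1),\qquad G(x)=-\log|x|\ \ (s=1).$$
Then $(-\Delta)^{-s}$ is convolution with $\mathcal C_sG$ for a constant $\mathcal C_s>0$. We absorb $\mathcal C_s$ into the time variable, so physical speeds are $\mathcal C_s$ times those below.

Fix a period $l>0$. The periodic kernel is $K=G+K_0$, where
$$K_0(x)=\sum_{k\ge1}\big[G(x+kle_2)+G(x-kle_2)-2G(kle_2)\big].$$
The function $K$ is even in each variable, $le_2$-periodic, and smooth off $l\mathbb Ze_2$.

Take points $p_1,\dots,p_N$ that are distinct modulo $le_2$, and strengths $\Gamma_j\neq0$. Let $\delta\le l$ be the smallest distance between two of the points $p_j+kle_2$. For bounded probability densities $\omega_j$ supported near $0$, set
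$$\theta(x)=\sum_j\sum_{k\in\mathbb Z}\Gamma_j\,\omega_j(x-p_j+kle_2),\qquad \psi(x)=\sum_j\Gamma_j\,(K*\omega_j)(x-p_j).$$
Given a velocity $U=\Lambda^\perp$, define $\Phi_j(x)=\Gamma_j^{-1}\big(\psi(p_j+x)-\Lambda\cdot x\big)$. Then $\theta(x-tU)$ is a weak solution exactly when
$$\int\omega_j\,\nabla\Phi_j\cdot Z=0\qquad\text{for all } j \text{ and all } Z=\nabla^\perp\varphi,\ \varphi\in C_c^\infty(\mathbb R^2).\tag{1.1}$$
As usual, the self-interaction term in (1.1) means
$$\tfrac12\iint\nabla G(x-y)\cdot(Z(x)-Z(y))\,\omega_j(x)\omega_j(y)\,dx\,dy.$$
This integral converges absolutely. If the $\omega_j$ are smooth, the solution is classical.

A *street* is such a travelling wave with $N=2$, $\Gamma_1=1$ and $\Gamma_2=-1$. For a street we write $z=p_1-p_2$. The corresponding point vortices travel with velocity $-\nabla^\perp K(z)$.

### 1.2 Previous results

García [8] constructed streets of congruent small patches for $\frac12<s\le1$.

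Cao, Qin, Zhan and Zou [4] treated all $s\in(0,1]$ and all $z$. Their streets are $C^1$, their cores are modelled on ground states with power nonlinearities, and their speed is determined up to $o(1)$. The core sizes $\varepsilon,\sigma$ must be sufficiently small and must satisfy
$$\varepsilon^\tau\ll\sigma\le C\varepsilon\qquad\text{for a suitable }\tau\in(1,2].\tag{H}$$

For the Euler equation, Jeong, Qin and Woo [10] recently obtained staggered and slightly tilted streets of small patches as global energy maximizers. They proved conditional stability of the staggered ones. Their paper also reviews the work of Keady and of Fan on unstaggered Euler streets.

Hollow vortex streets, which solve a different free-boundary problem, were continued globally by Oikonomou and Walsh [11]. For nonperiodic configurations, see [5] on gSQG solutions in rearrangement classes and [9] on patches near nondegenerate point vortex equilibria.

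In [4, 8, 10] the core profile is of a special type, and the smallness threshold is not explicit.

### 1.3 New results

Let $B_r$ be the disc of radius $r$ about $0$, empty if $r\le0$. We use the following terms.

* A *profile of size $\varepsilon$* is a bounded, radial, nonincreasing function $\rho\ge0$ with $\int\rho=1$ that vanishes outside $B_\varepsilon$.
* A *rearrangement* of $\rho$ is a function $\omega\ge0$ with $|\{\omega>t\}|=|\{\rho>t\}|$ for all $t\ge0$.
* The *centroid* of $\omega$ is $\mathbf c(\omega)=\int x\,\omega\,dx$.
* $\omega$ is *aligned* with $\Phi$ on a disc $B$ if $(\omega(x)-\omega(y))(\Phi(x)-\Phi(y))\ge0$ for a.e. $(x,y)\in B\times B$.

Every bounded probability density that is positive on a set of area at most $\pi\varepsilon^2$ is a rearrangement of a profile of size $\varepsilon$.

**Theorem 1.** *Let $s\in(0,1]$, $l>0$ and $z\notin l\mathbb Ze_2$. Let $\rho_1,\rho_2$ be any profiles of sizes*
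$$\varepsilon_1,\varepsilon_2\le\delta/40,$$
*and put $\kappa_j=\frac{\varepsilon_j}{5}\big(\frac{40\varepsilon_j}{\delta}\big)^{\beta}$. There is a street with the following properties.*

*(a) Each $\omega_j$ is a rearrangement of $\rho_j$ supported in $B_{3\varepsilon_j/2}$. It satisfies $\mathbf c(\omega_j)=0$ and is aligned with $\Phi_j$ on that disc.*

*(b) If $t\ge0$ and $\{\rho_j>t\}$ has radius $r$, then, up to null sets,*
$$B_{r-2\kappa_j}\subset\{\omega_j>t\}\subset B_{r+2\kappa_j}.$$

*(c) Let $I_j=\int|x|^2\rho_j$ and $\varepsilon=\max_j\varepsilon_j$. With an absolute constant $C$,*
$$\Big|U+\nabla^\perp K(z)+\frac{I_1+I_2}{4}\,\nabla^\perp\Delta K(z)\Big|\le C\,\varepsilon^4\,\delta^{-\beta-3}.$$
*For $s=1$ the term containing $\Delta K$ vanishes.*

*(d) If $z\cdot e_2\in\frac l2\mathbb Z$, then both $\omega_j$ are even in $x_2$, and $U$ is parallel to $e_2$.*

*(e) If $\rho_j\in C^\infty(\mathbb R^2)$ is constant on $B_r$ for some $r>3\kappa_j$, then $\omega_j\in C_c^\infty(\mathbb R^2)$. The radius $r=2\varepsilon_j/3$ always qualifies.*

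Theorem 1 implies the three main theorems of [4]. (Our sign for $U$ agrees with the scalar formulas (1.3)–(1.4) in the arXiv version of [4]; the vector formula there is printed with the opposite sign.) It removes (H), raises $C^1$ to $C^\infty$, and allows arbitrary profiles under one explicit threshold. For example, one may fix $\varepsilon_1=\delta/40$ and take $\varepsilon_2$ arbitrarily small. It also gives patch streets for $s\le\frac12$, including SQG, which lie outside the range of [8, 10].

For small cores, the flat top in (e) is unnecessary and the street is locally unique.

**Theorem 2.** *Let $\rho^0_1,\rho^0_2\in C^\infty(\mathbb R^2)$ be any profiles of size $1$, and put $\rho_j=\varepsilon_j^{-2}\rho_j^0(\cdot/\varepsilon_j)$. There are $\varepsilon_0,\eta_0>0$, depending only on $s,\rho_1^0,\rho_2^0$, such that the following holds whenever $0<\varepsilon_1,\varepsilon_2\le\varepsilon_0\delta$.*

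*Among streets of any velocity, exactly one satisfies (a) and $\|\omega_j-\rho_j\|_{L^1}\le\eta_0$ for $j=1,2$. It is $C^\infty$, and its cores depend continuously in $L^1$ on $(z,\varepsilon_1,\varepsilon_2)$.*

*Let $S^\circ$ be the trace-free part of $S=\nabla^2K_0(0)-\nabla^2K(z)$. For fixed $l$ and $z$, as $(\varepsilon_1,\varepsilon_2)\to0$ in any manner,*
$$\varepsilon_j^2\,\omega_j(\varepsilon_jx)=\rho_j^0(x)+\varepsilon_j^\beta\, b_j(|x|)\,x\cdot S^\circ x+o(\varepsilon_j^\beta)\quad\text{in }L^2.\tag{1.2}$$
*Here $b_j\not\equiv0$ depends only on $s$ and $\rho^0_j$.*

Consequently the order $\varepsilon_j^{1+\beta}$ in (b) is optimal whenever $S^\circ\ne0$, for instance when $|z|/l$ is small.

**Theorem 3.** *Let $N\ge2$ and $\sum_j\Gamma_j=0$, and put $\Lambda_j^0(p)=\sum_{i\ne j}\Gamma_i\nabla K(p_j-p_i)$. Suppose that $\Lambda^0_1=\dots=\Lambda^0_N$ at $p^0$, and that $p\mapsto(\Lambda_j^0-\Lambda_1^0)_{2\le j\le N-1}$ has surjective differential at $p^0$. Fix any $C^\infty$ profiles $\rho_j^0$ of size $1$.*

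*For all sufficiently small $\varepsilon_1,\dots,\varepsilon_N>0$, with no relation among them, there is a $C^\infty$ travelling wave in which $\omega_j$ is a rearrangement of $\varepsilon_j^{-2}\rho_j^0(\cdot/\varepsilon_j)$ supported in $B_{3\varepsilon_j/2}$, and $p=p^0+O(\max_j\varepsilon_j^2)$.*

The constant $1/40$ is not optimized. We make no claim about dynamical stability or about the regularity of patch boundaries.

### 1.4 Method and two standard facts

We maximize the energy over rearrangements, following Kelvin's principle as developed by Burton [3]. We constrain the centroid and the diameter of each core. The main tool is polarization (Baernstein–Taylor [2]). When a core is polarized and then recentred, the gain in self-energy and the possible loss in interaction energy are proportional to the same quantity. This is why the threshold does not depend on the profile. The resulting monotonicity resembles the $\rho$-reflection property of Feldman and Kim [7].

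For Theorems 2 and 3 we show that a rearrangement iteration, of the kind used numerically in [6], is a contraction. The comparison of angular modes in Lemma 8 follows the idea of the nondegeneracy proof in [1].

We use the usual regularity of Riesz and logarithmic potentials. For compactly supported $\omega$, with the corresponding norm bounds,
$$\omega\in C^\gamma\ \Longrightarrow\ G*\omega\in C^{\gamma'}_{\rm loc}\quad\text{for all }\gamma'<\gamma+2s.\tag{1.3}$$
For $\gamma=0$ it suffices that $\omega\in L^\infty$.

Next, let $\rho(x)=g(\pi|x|^2)$ be a continuous profile. Let $\omega$ be a rearrangement of $\rho$ that vanishes outside $B$ and is aligned with $\Phi$ on $B$. With level sets taken in $B$,
$$g\big(|\{\Phi\ge\Phi(x)\}|\big)\le\omega(x)\le g\big(|\{\Phi>\Phi(x)\}|\big)\quad\text{for a.e. }x\in B.\tag{1.4}$$
This follows from the inclusions $\{\Phi>\Phi(x)\}\subset\{\omega\ge\omega(x)\}$ and $\{\omega>\omega(x)\}\subset\{\Phi\ge\Phi(x)\}$, which hold up to null sets.

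## 2. Existence: proof of Theorem 1(a), (b)

### 2.1 The interaction bound

Put $D_j=3\varepsilon_j$, so that $D_1+D_2\le0.15\,\delta$. Using operator norms, define
$$M=\sup_{|x|\le0.15\delta}|\nabla^2K_0(x)|+\sup_{|x|\le0.15\delta}|\nabla^2K(z+x)|.$$
We have $|\nabla^2G(x)|=(\beta-1)|x|^{-\beta}$.

Let $\zeta$ run over the points $kle_2$ with $k\ne0$ and the points $z+kle_2$ with $k\in\mathbb Z$. All have length at least $\delta$. The points of the second family can be ordered so that their lengths are at least $\delta,\delta,\frac22\delta,\frac32\delta,\frac42\delta,\dots$. Since $\beta\ge2$,
$$\sum_\zeta(\delta/|\zeta|)^\beta\le\frac{\pi^2}3+2+4\Big(\frac{\pi^2}6-1\Big)=\pi^2-2<8.$$
Hence $M\le8(\beta-1)(0.85\,\delta)^{-\beta}$. The function $8(\beta-1)(3/34)^\beta$ decreases for $\beta\ge2$, and its value at $2$ is $72/1156<1/15$. Therefore
$$MD_j^\beta\le\frac1{15}\Big(\frac{40\varepsilon_j}\delta\Big)^\beta\le\frac1{15},\qquad MD_j^{\beta+1}\le\kappa_j\le\frac{\varepsilon_j}5.\tag{2.1}$$

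### 2.2 The variational problem

Write $\omega\prec\rho$ if $\omega\ge0$, $\int\omega=1$, and $\int(\omega-t)_+\le\int(\rho-t)_+$ for all $t\ge0$. This condition is convex in $\omega$ and implies $\omega\le\|\rho\|_\infty$. Equality holds for all $t$ exactly when $\omega$ is a rearrangement of $\rho$. Let
$$\mathcal A_j=\{\omega\prec\rho_j:\ \mathbf c(\omega)=0,\ \operatorname{diam}\operatorname{supp}\omega\le D_j\}.$$
On $\mathcal A_1\times\mathcal A_2$ we maximize $\mathcal E=E(\omega_1)+E(\omega_2)+P(\omega_1,\omega_2)$, where
$$E(\omega)=\tfrac12\langle\omega,G*\omega\rangle,\qquad P=\tfrac12\sum_j\langle\omega_j,K_0*\omega_j\rangle-\iint K(z+x-y)\,\omega_1(x)\omega_2(y)\,dx\,dy.$$

The set $\mathcal A_j$ contains $\rho_j$, and its elements are supported in $\overline B_{D_j}$. The diameter condition reads $\iint_{|x-y|>D_j}\omega(x)\omega(y)=0$. Bounded and weakly singular kernels define compact operators on $L^2$ of a disc. So $\mathcal A_j$ is weakly compact in $L^2$ and $\mathcal E$ is weakly continuous on $\mathcal A_1\times\mathcal A_2$.

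Fix a maximizer $(\omega_1,\omega_2)$. When varying one core we drop its index. As a function of that core,
$$P=\tfrac12\langle\omega,K_0*\omega\rangle+\int V\omega+\text{const},$$
where $V_1(x)=-(K*\omega_2)(x+z)$ and $V_2(x)=-(K*\omega_1)(x-z)$. Since $\nabla K_0(0)=0$,
$$|\nabla K_0(x-y)+\nabla V(x)-\nabla V(y)|\le MD\qquad\text{if }|x|,\ |y|,\ |x-y|\le D.\tag{2.2}$$

**Lemma 4.** *$\omega$ is a rearrangement of $\rho$.*

*Proof.* The function $\Theta(t)=\int(\rho-t)_+-\int(\omega-t)_+$ is continuous and nonnegative. It vanishes at $0$ and for large $t$. Suppose that $(t_1,t_2)$ is a component of $\{\Theta>0\}$.

If $\{t_1<\omega<t_2\}$ were null, then $\Theta$ would be convex on $[t_1,t_2]$ and zero at both ends, which is impossible. So for some $\eta>0$ the set $\{t_1+2\eta<\omega<t_2-2\eta\}$ has positive measure. Choose $\phi\ne0$ vanishing off this set, with
$$\int\phi=0,\qquad\mathbf c(\phi)=0,\qquad\|\phi\|_\infty<\eta,\qquad\|\phi\|_1<\min_{[t_1+\eta,\,t_2-\eta]}\Theta.$$
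For $t$ outside $[t_1+\eta,t_2-\eta]$, adding $\pm\phi$ does not change $\int(\omega-t)_+$. Hence $\omega\pm\phi\in\mathcal A$. By Poisson summation, for some $C>0$,
$$\mathcal E(\omega+\phi)+\mathcal E(\omega-\phi)-2\mathcal E(\omega)=\langle\phi,K*\phi\rangle=C\sum_{\xi_2\in\frac{2\pi}l\mathbb Z}\int_{\mathbb R}\frac{|\hat\phi(\xi)|^2}{|\xi|^{2s}}\,d\xi_1>0.$$
This contradicts maximality. ∎

### 2.3 Polarization

For a unit vector $e$ and $t\ge0$, let $H=\{x\cdot e<t\}$ and $d(x)=t-x\cdot e$. The reflection in $\partial H$ is $x^*=x+2d(x)e$. On $H$ put
$$v(x)=\omega(x)-\omega(x^*)=v_+(x)-v_-(x),\qquad m_\pm=\int_Hv_\pm(x)\,d(x)\,dx.$$
Because $\omega$ has mass $1$ and centroid $0$,
$$m_+-m_-=\int_{\mathbb R^2}\omega(x)\,d(x)\,dx=t.\tag{2.3}$$

For $x\in H$, the polarization $\omega^H$ takes the larger of $\omega(x),\omega(x^*)$ at $x$ and the smaller at $x^*$. It is a rearrangement of $\omega$. It has the same even part under the reflection, and $v$ is replaced by $|v|$. Thus, for any locally integrable radial kernel $k$,
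$$\tfrac12\langle\omega^H,k*\omega^H\rangle-\tfrac12\langle\omega,k*\omega\rangle=\iint_{H\times H}\big(k(x-y)-k(x-y^*)\big)v_+(x)v_-(y)\,dx\,dy.\tag{2.4}$$
Taking $k=\mathbf 1_{\{|x|>D\}}$ shows that $\operatorname{diam}\operatorname{supp}\omega^H\le D$.

For $x,y\in H$ we have $|x-y^*|^2-|x-y|^2=4d(x)d(y)$, and so
$$G(x-y)-G(x-y^*)=\int_{|x-y|}^{|x-y^*|}r^{1-\beta}\,dr\ge\frac{2d(x)d(y)}{|x-y^*|^\beta}.\tag{2.5}$$
If $v_+(x)v_-(y)>0$, then $\omega(x)\omega(y^*)>0$, so $|x-y^*|\le D$ for almost every such pair. Therefore
$$E(\omega^H)-E(\omega)\ge2D^{-\beta}m_+m_-.\tag{2.6}$$

**Lemma 5.** *If $t\ge\kappa$, then $\omega(x)\ge\omega(x^*)$ for a.e. $x\in H$.*

*Proof.* Polarization moves the mass $v_-(y)\,dy$ from $y^*$ to $y$. So there are random variables $X$ and $\xi\ge0$ such that $X$ has law $\omega$, $X-\xi e$ has law $\omega^H$, and $\mathbb E\xi=2m_-$. Put
$$X_\tau=X-\tau(\xi-\mathbb E\xi)e,\qquad0\le\tau\le1.$$
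The law of $X_1$ is the centred translate of $\omega^H$, which belongs to $\mathcal A$. Since $X_\tau=(1-\tau)X_0+\tau X_1$, each $X_\tau$ has mean zero and essential range of diameter at most $D$.

Let $X_\tau'$ be an independent copy of $X_\tau$. Since $\nabla K_0$ is odd,
$$\frac d{d\tau}\Big[\tfrac12\mathbb EK_0(X_\tau-X'_\tau)+\mathbb EV(X_\tau)\Big]=-\mathbb E\Big[\xi\,e\cdot\big(\nabla K_0(X_\tau-X_\tau')+\nabla V(X_\tau)-\nabla V(X'_\tau)\big)\Big].$$
By (2.2), this has absolute value at most $2m_-MD$.

The functional $E$ is translation invariant. Maximality, (2.6), (2.3) and (2.1) now give
$$0\ge2D^{-\beta}m_-\big(m_+-MD^{\beta+1}\big)\ge2D^{-\beta}m_-\,(m_-+t-\kappa).$$
Hence $m_-=0$. ∎

### 2.4 Proof of (b)

If $|y|\ge|x|+2\kappa$, the perpendicular bisector of $x$ and $y$ lies at distance
$$t=\frac{|y|^2-|x|^2}{2|x-y|}\ge\frac{|y|-|x|}2\ge\kappa$$
from the origin, and $x$ is on the side of the origin. By Lemma 5 and Fubini's theorem, $\omega(x)\ge\omega(y)$ for almost all such pairs.

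Consider a superlevel set of $\omega$ of area $\pi r^2>0$. Let $r_1$ be the essential infimum of $|x|$ on its complement, and $r_2$ the essential supremum of $|x|$ on the set. Then $r_1\le r\le r_2\le r_1+2\kappa$. Together with Lemma 4, this proves (b).

In particular,
$$\operatorname{supp}\omega\subset\overline B_{1.4\varepsilon}\subset B:=B_{D/2},$$
so the diameter constraint is inactive.

### 2.5 Proof of (a) and of the equation

If $\tilde\omega\prec\rho$ vanishes outside $B$, its centred translate lies in $\mathcal A$. So, among all such $\tilde\omega$, the density $\omega$ maximizes
$$\mathcal F(\tilde\omega)=\tfrac12\langle\tilde\omega,K*\tilde\omega\rangle+\int V\big(x-\mathbf c(\tilde\omega)\big)\,\tilde\omega(x)\,dx.$$
The first variation of $\mathcal F$ at $\omega$ is $K*\omega+V-x\cdot\int\omega\nabla V$. Define
$$\Lambda=-\iint\nabla K(z+x-y)\,\omega_1(x)\omega_2(y)\,dx\,dy,\qquad U=\Lambda^\perp.\tag{2.7}$$
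Since $\nabla K$ is odd, $\int\omega_1\nabla V_1=\Lambda$ and $\int\omega_2\nabla V_2=-\Lambda$. The two first variations are therefore $\Phi_1$ and $\Phi_2$, with the same $\Lambda$.

Varying along $\omega+\tau(\tilde\omega-\omega)$ gives $\int\Phi\tilde\omega\le\int\Phi\omega$. Hence $\omega$ is aligned with $\Phi$ on $B$. Otherwise, exchanging its values on two suitable sets of equal measure would increase $\int\Phi\omega$.

Finally, transport $\omega$ by the flow of $Z=\nabla^\perp\varphi$. For small times of either sign, this gives rearrangements supported in $B$. We may differentiate $\mathcal F$ under the integral, because the differentiated kernel is $O(|x-y|^{2-\beta})$ and $\beta<4$. The derivative at time $0$ vanishes, and this is (1.1). ∎

## 3. Speed, symmetry and smoothness

### Proof of (c)

By (b), the symmetric difference of $\{\omega>t\}$ and $\{\rho>t\}=B_r$ lies in $B_{r+2\kappa}$. Since the two sets have equal area, it has area at most $2\pi\min(r^2,4\kappa r)$. The integral of $|x|^2$ over it is therefore at most $C\kappa\varepsilon\,|B_r|$. Integrating in $t$ gives
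$$\int|x|^2|\omega_j-\rho_j|\le C\kappa_j\varepsilon_j\le C\varepsilon^4\delta^{-2}.\tag{3.1}$$

As in §2.1, $|\nabla^nK(z+x)|\le C\delta^{2-\beta-n}$ for $2\le n\le5$ and $|x|\le0.15\delta$, with $C$ absolute. Expand $\nabla K(z+x-y)$ in (2.7) to third order in $x-y$. The remainder is $O(\varepsilon^4\delta^{-\beta-3})$, and the first moments vanish.

By (3.1), replacing the second and third moments of $\omega_j$ by those of $\rho_j$ causes an error of the same order. For the radial densities, the third moments vanish and $x-y$ has covariance $\frac12(I_1+I_2)\mathrm{Id}$. This proves (c). ∎

### Proof of (d)

Here both $K_0$ and $J(x)=K(z+x)$ are even in $x_2$. Polarize both cores with $H=\{x_2<0\}$, and then recentre them.

By (2.3), $m_+=m_-=:m_j$ for core $j$. Put $m^2=m_1^2+m_2^2$. By (2.6) and (2.1), $E(\omega_1)+E(\omega_2)$ increases by at least $30Mm^2$.

To bound the change in $P$, we use the following inequality for $f$ odd in $x_2$ on a disc centred at $0$:
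$$\Big|\int fu\Big|\le\|\partial_2u\|_\infty\int|x_2f|.\tag{3.2}$$
The odd parts of $\omega_j$ and of $\omega_j^H$ both satisfy $\int|x_2f|=2m_j$.

The quadratic form $P$ is the sum of its values on the even parts and on the odd parts. By (3.2) in each variable, its value on the odd parts is at most $2Mm^2$ in modulus. Polarization preserves the even parts, so it changes $P$ by at most $4Mm^2$.

Recentring affects only the cross term. It replaces $\chi(0)$ by $\chi(2m_1-2m_2)$, where
$$\chi(\tau)=\iint J(x-y+\tau e_2)\,\omega_1^H(x)\omega_2^H(y)\,dx\,dy.$$
On the relevant interval, $|\chi''|\le M$. In $\chi'(0)$ the product of the two even parts contributes nothing, so (3.2) gives $|\chi'(0)|\le2M(m_1+m_2)$. Recentring thus changes $P$ by at most
$$4M|m_1^2-m_2^2|+2M(m_1-m_2)^2\le6Mm^2.$$

The total energy increases by at least $20Mm^2$, so $m=0$. Both cores are therefore even in $x_2$, and (2.7) gives $\Lambda\cdot e_2=0$. ∎

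### Proof of (e)

Let $t\ge\kappa$ and $x\in H$, with $x,x^*\in\overline B$. By Lemma 5, $v\ge0$. Also, $v(y)>0$ implies $y\in B$, and then $|x-y^*|=|x^*-y|\le D$. So (2.5) and (2.3) give
$$(G*\omega)(x)-(G*\omega)(x^*)=\int_H\big(G(x-y)-G(x-y^*)\big)v(y)\,dy\ge D^{-\beta}|x-x^*|\,t.\tag{3.3}$$
By (2.2), $|\nabla(\Phi-G*\omega)|\le MD\le D^{-\beta}\kappa$ on $\overline B$. Consequently, for $x,y\in\overline B$,
$$\Phi(x)-\Phi(y)\ge\tfrac12D^{-\beta}\big(|y|^2-|x|^2-2\kappa|x-y|\big)$$
whenever the right side is nonnegative. This has two consequences:

* $\Phi(x)>\Phi(y)$ if $|y|>|x|+2\kappa$.
* Along each ray, $\Phi$ decreases at rate at least $D^{-\beta}(r-\kappa)$ at radius $r>\kappa$.

Put $\alpha_+=\min_{\overline B_\kappa}\Phi$ and $\alpha_-=\max_{\partial B}\Phi$. The first consequence gives
$$\alpha_-<\alpha_+,\qquad\{\Phi\ge\alpha_+\}\subset\overline B_{3\kappa},\qquad\{\Phi>\alpha_-\}\supset B_{1.1\varepsilon}.$$
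By the second, for $\alpha\in(\alpha_-,\alpha_+)$ the level set $\{\Phi=\alpha\}$ is a polar graph $r=R(\alpha,\vartheta)>\kappa$. The function $R$ is locally Lipschitz in $\alpha$, uniformly in $\vartheta$. Hence
$$\mu(\alpha):=|\{\Phi>\alpha\}|=\tfrac12\int_0^{2\pi}R(\alpha,\vartheta)^2\,d\vartheta$$
is locally Lipschitz on $(\alpha_-,\alpha_+)$.

Write $\rho=g(\pi|x|^2)$ and $f=g\circ\mu$. The smooth function $g$ is constant near $[0,9\pi\kappa^2]$ and vanishes on $[\pi\varepsilon^2,\infty)$. So $f$ is locally constant outside a compact subinterval of $(\alpha_-,\alpha_+)$, and it is Lipschitz. By (1.4), $\omega=f(\Phi)$ on $B$.

For noninteger $\gamma$, it follows that $\Phi\in C^\gamma$ implies $\omega\in C^\gamma$. For $\gamma<1$ this holds because $f$ is Lipschitz. For $\gamma>1$, the implicit function theorem gives $R\in C^\gamma$, and hence $f\in C^\gamma$. Since $\Phi-G*\omega$ is smooth, iterating (1.3) gives $\omega\in C_c^\infty$. This completes the proof of Theorem 1. ∎

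## 4. Rearrangement near a smooth radial vortex

From now on $B=B_{3/2}$ and $q=2/s$. Rearrangements are understood to vanish outside $B$.

In this section $\rho$ is a $C^\infty$ profile of size $1$. By Whitney's theorem on even functions, $\rho=g(\pi|x|^2)$ with $g\in C^\infty([0,\infty))$. Let $\Psi=G*\rho$. Apply the computation in (3.3) to $\rho$, using $|x^*-y|\le|x^*|+1$, and let $x\to te$. This gives
$$-\Psi'(t)\ge t(1+t)^{-\beta}.\tag{4.1}$$
Thus $W=\rho'/\Psi'$ is bounded and nonnegative. Let $\Pi\phi(x)$ denote $\phi(x)$ minus the mean of $\phi$ over the circle of radius $|x|$.

For $\Phi\in C^2(\overline B)$, define
$$f_\Phi(\alpha)=g(|\{\Phi>\alpha\}|),\qquad\mathcal R\Phi=f_\Phi(\Phi).$$

**Lemma 6.** *There are a neighbourhood $\mathcal U$ of $\Psi$ in $C^2(\overline B)$ and a constant $C_*$ such that the following hold for $\Phi\in\mathcal U$.*

*(i) $\mathcal R\Phi$ is a rearrangement of $\rho$ supported in $\overline B_{5/4}$. Moreover $\operatorname{Lip}f_\Phi\le C_*$ and $\|\mathcal R\Phi\|_{W^{2,\infty}}\le C_*$.*

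*(ii) If a rearrangement $\tilde w$ of $\rho$ is aligned with $\tilde\Phi\in C(\overline B)$, then $\|\tilde w-\mathcal R\Phi\|_\infty\le2C_*\|\tilde\Phi-\Phi\|_\infty$.*

*(iii) If $\Phi\in C^\gamma$ with $\gamma>2$ not an integer, then $\mathcal R\Phi\in C^\gamma$.*

*Proof.* (i) By (4.1), if $\mathcal U$ is small, $\Phi$ has a nondegenerate maximum at a point $x_0$ near $0$. In polar coordinates about $x_0$, the function $u=\Phi(x_0)-\Phi$ satisfies
$$u_r\ge r/C,\qquad|\nabla u|\le Cr,\qquad|\nabla^2u|\le C\qquad\text{on }\overline B.$$
Its level sets are null, so $\mathcal R\Phi$ is a rearrangement of $\rho$.

Since $g=0$ on $[\pi,\infty)$, only the sets $\{u<t\}$ of area at most $1.1\pi$ matter. For small $\mathcal U$ they lie in $B_{5/4}$. They have the form $\{r<R(t,\vartheta)\}$, with $R^2$ comparable to $t$. Their area $a(t)$ satisfies
$$a'(t)=\int_0^{2\pi}\frac R{u_r}\,d\vartheta=O(1),\qquad a''(t)=\int_0^{2\pi}\Big(\frac1{u_r^2}-\frac{Ru_{rr}}{u_r^3}\Big)d\vartheta=O(1/t).$$
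The first bound shows that $f_\Phi$ is uniformly Lipschitz. Together they bound
$$\nabla^2(a\circ u)=a'(u)\nabla^2u+a''(u)\nabla u\otimes\nabla u.$$
Since $\mathcal R\Phi=g(a(u))$, this proves (i).

(ii) Put $\tau=\|\tilde\Phi-\Phi\|_\infty$. By (1.4), $f_\Phi(\Phi-2\tau)\le\tilde w\le f_\Phi(\Phi+2\tau)$.

(iii) Away from $x_0$, use the implicit function theorem. Near $x_0$, which we take as the origin, let $A[u](x)$ be the area enclosed by the level curve of $u$ through $x$. We show that $A[u]\in C^\gamma$.

Let $u^0$ be the Taylor polynomial of $u$ of degree $\lfloor\gamma\rfloor$. By the Morse lemma, $u^0=|y|^2$ in smooth local coordinates $y$. The area of $\{|y|<r\}$ extends to a smooth even function of $r$, so it is a smooth function of $r^2$. Thus $A[u^0]$ is smooth near $0$.

Put $u_\lambda=\lambda^{-2}u(\lambda\,\cdot)$, and define $u^0_\lambda$ in the same way. On any fixed disc, $\|u_\lambda-u_\lambda^0\|_{C^\gamma}\le C\lambda^{\gamma-2}$. Also, $u_\lambda^0$ converges in $C^\infty$ to a positive definite quadratic form as $\lambda\to0$.

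On the annulus $\{1\le|x|\le4\}$, the function $A[u_\lambda]$ is obtained by inverting the uniformly nondegenerate map $(r,\vartheta)\mapsto(u_\lambda,\vartheta)$, integrating $R^2/2$ in $\vartheta$, and composing with $u_\lambda$. These operations satisfy Lipschitz estimates in $C^\gamma$ when one of the two inputs being compared is bounded in $C^\infty$. For composition and inversion, this follows from
$$F\circ\chi-F_0\circ\chi_0=(F-F_0)\circ\chi+(F_0\circ\chi-F_0\circ\chi_0),$$
$$\chi^{-1}-\chi_0^{-1}=(\chi_0^{-1}\circ\chi_0-\chi_0^{-1}\circ\chi)\circ\chi^{-1}.$$

Hence $Y=A[u]-A[u^0]$ satisfies $\|Y(\lambda\,\cdot)\|_{C^\gamma(1\le|x|\le4)}\le C\lambda^\gamma$ for all small $\lambda$. In particular, $|\nabla^nY(x)|\le C|x|^{\gamma-n}$ for $n\le\lfloor\gamma\rfloor$, and the top Hölder seminorm of $Y$ is bounded uniformly over the annuli $\{\lambda\le|x|\le4\lambda\}$. These bounds give $Y\in C^\gamma$ near $0$. ∎

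**Lemma 7.** *Let $\Phi_n\to\Psi$ in $C^2(\overline B)$, $\phi_n\to\phi$ in $C(\overline B)$, and $\tau_n\to0^+$. Let $\tilde w_n$ be rearrangements of $\rho$ aligned with $\tilde\Phi_n=\Phi_n+\tau_n\phi_n$. Then*
$$\tau_n^{-1}(\tilde w_n-\mathcal R\Phi_n)\to W\,\Pi\phi\quad\text{in }L^q(B).$$

*Proof.* The quotients are uniformly bounded by Lemma 6(ii), so it suffices to prove convergence almost everywhere.

Fix $x$ with $0<r=|x|<3/2$. For large $n$, the set $\{\Phi_n=\Phi_n(x)\}$ is a polar graph $R_n(\vartheta)$ about the origin, and $R_n\to r$ uniformly. The signs of $\tilde\Phi_n(y)-\tilde\Phi_n(x)$ and $\Phi_n(y)-\Phi_n(x)$ can differ only at points $y=(R_n(\vartheta)+\tau_n\sigma)e^{i\vartheta}$ with $\sigma$ bounded. Uniformly at such points,
$$\tilde\Phi_n(y)-\tilde\Phi_n(x)=\tau_n\big(\Psi'(r)\sigma+\phi(re^{i\vartheta})-\phi(x)+o(1)\big).$$
So both $|\{\tilde\Phi_n>\tilde\Phi_n(x)\}|$ and $|\{\tilde\Phi_n\ge\tilde\Phi_n(x)\}|$ equal
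$$|\{\Phi_n>\Phi_n(x)\}|+\tau_n\frac{2\pi r}{\Psi'(r)}\,\Pi\phi(x)+o(\tau_n).$$
Now apply (1.4) and the identity $2\pi r\,g'(\pi r^2)=\rho'(r)$. ∎

To remove the neutral translation modes, fix $\nu>0$ with $\nu\int|x|^2W<1$, and define
$$\mathcal Gv=G*v-\nu\,\mathbf c(v)\cdot x,\qquad L=W\,\Pi\,\mathcal G.$$
Since $G\in L^{q'}_{\rm loc}$, the operator $\mathcal G:L^q(B)\to C(\overline B)$ is compact. Hence $L$ is compact on $L^q(B)$.

**Lemma 8.** *The spectral radius of $L$ is less than $1$.*

*Proof.* Let $Lv=\lambda v$ with $\lambda\ne0$ and $v\ne0$. Then $v=W\phi$, where $\phi=\lambda^{-1}\Pi\mathcal Gv$ is bounded and has zero circular means. Using the Hermitian pairing,
$$\lambda\int W|\phi|^2=\langle v,G*v\rangle-\nu|\mathbf c(v)|^2.\tag{4.2}$$
So $\lambda$ is real. Since $\int v=0$, we have $\langle v,G*v\rangle\ge0$. Also $|\mathbf c(v)|^2\le\int|x|^2W\int W|\phi|^2$. Therefore $\lambda>-1$.

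For the upper bound, write $\phi=|\Psi'(r)|\sum_{m\ne0}\zeta_m(r)e^{im\vartheta}$ and $d\sigma=|\rho'(r)|\,r\,dr$. For $r\ne r'$, integration by parts gives
$$k_m(r,r'):=\int_0^{2\pi}G(r-r'e^{i\vartheta})\cos m\vartheta\,d\vartheta=\frac{rr'}m\int_0^{2\pi}\frac{\sin\vartheta\,\sin m\vartheta}{|r-r'e^{i\vartheta}|^\beta}\,d\vartheta.$$
Thus $k_{-1}=k_1>0$. For $|m|\ge2$ we have $|k_m|<k_1$, because $|\sin m\vartheta|<|m\sin\vartheta|$ almost everywhere.

The identity $\partial_1\Psi=G*\partial_1\rho$ says that $\int k_1(r,r')\,d\sigma(r')=|\Psi'(r)|$. Hence
$$\begin{aligned}\langle v,G*v\rangle&=2\pi\sum_{m\neq0}\iint k_m\,\zeta_m(r)\overline{\zeta_m(r')}\,d\sigma\,d\sigma\\&\le2\pi\sum_{m\ne0}\iint k_1\,\frac{|\zeta_m(r)|^2+|\zeta_m(r')|^2}2\,d\sigma\,d\sigma=\int W|\phi|^2.\end{aligned}$$
Equality forces, $\sigma$-almost everywhere, that $\zeta_m=0$ for $|m|\ge2$ and that $\zeta_{\pm1}$ are constant. In that case $v=\xi\cdot\nabla\rho$ for a constant vector $\xi\neq0$, and $\mathbf c(v)=-\xi\ne0$. In either case, (4.2) gives $\lambda<1$. Since $L$ is compact, the lemma follows. ∎

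## 5. Proofs of Theorems 2 and 3

### 5.1 A contraction

Consider $N$ cores with fixed strengths $\Gamma_j$, smooth profiles $\rho^0=(\rho_j^0)$ of size $1$, and sizes $\varepsilon_j\le\varepsilon_0\delta$, where $\varepsilon_0\le1/40$. The objects of §4 now carry an index $j$.

For a tuple $w=(w_j)$ of rearrangements of the $\rho^0_j$, put $\omega_j=\varepsilon_j^{-2}w_j(\cdot/\varepsilon_j)$. Define
$$Q_j(x)=\int K_0(\varepsilon_j(x-y))\,w_j(y)\,dy+\sum_{i\ne j}\frac{\Gamma_i}{\Gamma_j}\int K(p_j-p_i+\varepsilon_jx-\varepsilon_iy)\,w_i(y)\,dy,$$
$$h_j[w](x)=\varepsilon_j^{\beta-2}\Big(Q_j(x)-Q_j(0)-x\cdot\int w_j\nabla Q_j\Big),$$
$$\Lambda_j=\sum_{i\ne j}\Gamma_i\iint\nabla K(p_j-p_i+x-y)\,\omega_j(x)\omega_i(y)\,dx\,dy.$$
Scaling and the oddness of $\nabla K_0$ give
$$\varepsilon_j^{\beta-2}\,\Gamma_j^{-1}\big(\psi(p_j+\varepsilon_jx)-\varepsilon_j\Lambda_j\cdot x\big)=G*w_j+h_j[w]+\text{const}.\tag{5.1}$$

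The function $h_j[w]$ is smooth on $\overline B$, and
$$\nabla h_j[w](x)=\varepsilon_j^{\beta-2}\int\big(\nabla Q_j(x)-\nabla Q_j(y)\big)w_j(y)\,dy.$$
Also, $Q_j$ is linear in $w$ and $|\nabla^2Q_j|\le C\varepsilon_j^2\delta^{-\beta}\|w\|_1$. Therefore
$$\|h_j[w]\|_{C^2}\le C\varepsilon_0^\beta,\qquad\|h_j[w]-h_j[\tilde w]\|_{C^2}\le C\varepsilon_0^\beta\|w-\tilde w\|_1.\tag{5.2}$$
No ratio $\varepsilon_i/\varepsilon_j$ appears in these bounds.

**Proposition 9.** *There are $\varepsilon_0,\eta_0>0$, depending only on $s$, the strengths and the profiles, with the following property. There is exactly one tuple $w$ of rearrangements such that, for every $j$,*
$$\|w_j-\rho_j^0\|_1\le\eta_0,\qquad\mathbf c(w_j)=0,\qquad w_j\text{ is aligned with }G*w_j+h_j[w]\text{ on }B.$$
*Each $w_j$ lies in $C_c^\infty(B)$ and is a Lipschitz function of $G*w_j+h_j[w]$. The tuple depends continuously in $L^q$ on the positions and sizes.*

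*Proof.* By Lemma 8, there is an equivalent norm $\|\cdot\|_*$ on $L^q(B)^N$ in which $L=\bigoplus L_j$ has norm $\lambda_0<1$. Fix $\lambda_1\in(\lambda_0,1)$.

Let $\mathcal N$ be the set of tuples of rearrangements with $\|w-\rho^0\|_*\le\eta$. Let $\mathcal S\subset\mathcal N$ consist of those with $\|w_j\|_{W^{2,\infty}(\mathbb R^2)}\le C_*$ for all $j$, where $C_*$ is the largest of the constants from Lemma 6. The set $\mathcal S$ is closed in $L^q(B)^N$ and contains $\rho^0$.

Put $F_j[w]=\mathcal G_jw_j+h_j[w]$. For $w\in\mathcal S$, the function $\mathcal G_jw_j-\Psi_j$ is $O(\eta)$ in $C(\overline B)$. By (1.3) it is bounded in $C^{2+s/2}(\overline B)$. By interpolation and (5.2), $F_j[w]\to\Psi_j$ in $C^2$, uniformly on $\mathcal S$, as $\eta,\varepsilon_0\to0$. So for small $\eta$ and $\varepsilon_0$ we can define
$$Tw=(\mathcal R_jF_j[w])_j,\qquad w\in\mathcal S.$$

*The contraction estimate.* We claim that, for small $\eta$ and $\varepsilon_0$,
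$$\|\tilde w'-Tw\|_*\le\lambda_1\|\tilde w-w\|_*\tag{5.3}$$
whenever $w\in\mathcal S$, $\tilde w\in\mathcal N$, and $\tilde w'$ is a tuple of rearrangements aligned with $F[\tilde w]$. No regularity of $\tilde w$ is assumed.

For $\tilde w=w$ this follows from Lemma 6(ii). Suppose it fails along a sequence with $\eta,\varepsilon_0\to0$. Put $\tau_n=\|\tilde w_n-w_n\|_*$, so that $\tau_n\to0^+$. Along a subsequence, $(\tilde w_n-w_n)/\tau_n$ converges weakly to some $v$ with $\|v\|_*\le1$. Compactness of $\mathcal G_j$ and (5.2) give
$$\tau_n^{-1}\big(F_j[\tilde w_n]-F_j[w_n]\big)\to\mathcal G_jv_j\quad\text{uniformly}.$$
By Lemma 7, $(\tilde w_n'-Tw_n)/\tau_n\to Lv$ strongly. Since $\|Lv\|_*\le\lambda_0<\lambda_1$, this is a contradiction.

*The fixed point.* Fix $\eta$ so that (5.3) holds. By Lemma 6(ii) and (5.2), $\|T\rho^0-\rho^0\|_*\le C\varepsilon_0^\beta$. Decrease $\varepsilon_0$ so that this is at most $(1-\lambda_1)\eta$. By Lemma 6(i) and (5.3), $T$ is then a contraction of $\mathcal S$ into itself.

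Its fixed point $w$ satisfies $\|w-\rho^0\|_*\le C\varepsilon_0^\beta$. It depends continuously on the parameters, because $T$ does by Lemma 6(ii). Iterating (1.3) and Lemma 6(iii) shows that $w$ is smooth.

*The centroids.* Since $w_j$ is a nondecreasing function of $F_j[w]$ and has compact support in $B$, the field $w_j\nabla F_j[w]$ is the gradient of a compactly supported function. Thus
$$0=\int w_j\nabla F_j[w]=\int w_j\nabla(G*w_j)+\int w_j\nabla h_j[w]-\nu_j\mathbf c(w_j).$$
The first integral on the right vanishes by antisymmetry, and the second by the definition of $h_j$. So $\mathbf c(w_j)=0$, and $F_j[w]=G*w_j+h_j[w]$.

*Uniqueness.* Rearrangements are uniformly bounded, so we can choose $\eta_0$ such that the $L^1$ condition implies membership in $\mathcal N$. Decrease $\varepsilon_0$ so that $w$ satisfies that condition. If $\tilde w$ is another tuple as in the statement, apply (5.3) with $\tilde w'=\tilde w$. It gives $\tilde w=w$. ∎

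### 5.2 Proof of Theorem 2

Consider any street satisfying (a). Testing (1.1) with $\varphi$ linear near the core gives $\Lambda=\Lambda_1=\Lambda_2$. By (5.1), each $w_j$ is then aligned with $G*w_j+h_j[w]$.

For the street of Theorem 1, part (b) gives
$$\|w_j-\rho_j^0\|_\infty\le C(\varepsilon_j/\delta)^\beta.\tag{5.4}$$
So for small $\varepsilon_0$ this street is the tuple of Proposition 9. Uniqueness, smoothness and continuity follow.

Now let $(\varepsilon_1,\varepsilon_2)\to0$. The formula for $\nabla h_j$ and the condition $\mathbf c(w_j)=0$ give $\varepsilon_j^{-\beta}h_j[w]\to\frac12x\cdot Sx$ uniformly. By (5.4), $\varepsilon_j^{-\beta}(w_j-\rho^0_j)$ is bounded.

Apply Lemma 7 with $\Phi_n=\Psi_j$ and $\tau_n=\varepsilon_j^\beta$. It shows that every weak subsequential limit $v$ of these quotients is a strong limit in $L^q$, and that
$$v=L_jv+\tfrac12W_j\;x\cdot S^\circ x.$$
By Lemma 8, this equation has exactly one solution. The operator $L_j$ commutes with rotations and reflections, so the solution has the form $b_j(|x|)\,x\cdot S^\circ x$, with $b_j$ independent of $S$. Since $W_j\not\equiv0$, we have $b_j\not\equiv0$. As $q\ge2$, this proves (1.2). ∎

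### 5.3 Proof of Theorem 3

For $p$ near $p^0$, take the cores of Proposition 9, and put $\varepsilon=\max_j\varepsilon_j$. The vectors $\Lambda_j(p)$ are continuous in $p$. Since the centroids vanish, $\Lambda_j=\Lambda_j^0+O(\varepsilon^2)$ uniformly in $p$.

Put $Y=(\Lambda_j-\Lambda_1)_{2\le j\le N-1}$, and define $Y^0$ from the $\Lambda_j^0$ in the same way. Restrict $p$ to an affine subspace through $p^0$ on which $Y^0$ is a local diffeomorphism. The map
$$p\mapsto(Y^0)^{-1}\big(Y^0(p)-Y(p)\big)$$
sends a closed ball of radius $C\varepsilon^2$ about $p^0$ into itself. By Brouwer's theorem it has a fixed point. At that point, $\Lambda_1=\dots=\Lambda_{N-1}$.

The oddness of $\nabla K$ gives $\sum_j\Gamma_j\Lambda_j=0$. Since $\sum_j\Gamma_j=0$ and $\Gamma_N\neq0$, it follows that $\Lambda_N=\Lambda_1$ as well.

By (5.1), near each core the smooth function $\theta$ is a function of $\psi-\Lambda_1\cdot x$. Hence $(\nabla^\perp\psi-\Lambda_1^\perp)\cdot\nabla\theta=0$, and $\theta(x-t\Lambda_1^\perp)$ is the required solution. ∎
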